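\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MF}{\textsf{Max-Flow}\xspace}
\newcommand{\APMF}{\textsf{All-Pairs Max-Flow}\xspace}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof that $\tO(m)$ Max-Flows Suffice\\ for All-Pairs Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trabelsi [SODA 2025] showed that a Las Vegas algorithm can find minimum vertex cuts for all pairs of an undirected graph, and store them compactly, with $\tO(m)$ Max-Flow calls in the input graph and $\tO(mn)$ further time. We give a short, self-contained proof of this theorem. It rests on one counting lemma: a single tree built by random pivoting fails on only $O(m\log n)$ pairs in expectation. One application of the lemma computes all the cuts. A second shows that one tree and a table of exceptions form the required data structures. As a by-product, the structure of size $\tO(m)$ answers queries without error in $O(\log n)$ time, rather than in time proportional to the flow value.
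\end{abstract}

\section{Introduction}

The \APMF problem asks for the maximum flow between every two nodes of a graph with $n$ nodes and $m$ edges. In undirected graphs with edge-capacities, $n-1$ single-pair computations are enough, and their results fit in a tree~\cite{GH61}. We consider undirected graphs with unit \emph{node}-capacities, where the flow values are the pairwise vertex connectivities. No single tree can represent these, since in dense graphs they carry $\Omega(n^2)$ bits of information~\cite{PSY22}.

Compact representations were obtained through element connectivity by Izsak and Nutov~\cite{IN12} and by Pettie, Saranurak and Yin~\cite{PSY22}. The latter has size $\tO(m)$ and query time $O(\log n)$.\footnote{$\tO(\cdot)$ suppresses factors polylogarithmic in $n$. Sizes are measured in words of $O(\log n)$ bits.} Along the same route, Huang, Long, Saranurak and Wang~\cite{HLSW23} computed all the values in Monte Carlo time $m^{11/5+o(1)}$. They also proved a conditional lower bound of $m^{2-o(1)}$ for combinatorial algorithms. Trabelsi~\cite{Tra25} reached $m^{2+o(1)}$ with a Las Vegas algorithm that makes $\tO(m)$ calls to \MF, all in the input graph. His proof, the only one we know of, first develops a Monte Carlo algorithm and then adds several mechanisms that remove its errors. This suggests a question.
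\begin{center}
\emph{Is there a direct reason why $\tO(m)$ calls to Max-Flow determine all pairs with certainty?}
\end{center}

\subsection{A Simpler Algorithm for Graphs with Unit Node-Capacities}

We give such a reason, and obtain the main theorem of~\cite{Tra25} in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected graph with unit node-capacities. A Las Vegas algorithm using $O(m\log^2 n)$ calls to \MF in $G$ and $O(mn\log^2 n)$ further time, both in expectation, builds the following.
\begin{enumerate}
\item A data structure of size $O(m^{3/2}\log n)$ that holds a collection $\mathcal C$ of $O(m\log n)$ separators. On query $u,v$ it returns, in $O(\log n)$ time, a pointer to a minimum $uv$-separator in $\mathcal C$.
\item A data structure of size $O(m\log n)$ that on query $u,v$ returns $\MF(u,v)$ in $O(\log n)$ time.
\end{enumerate}
The sizes and query times are worst-case bounds, and all answers are correct.
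\end{theorem}

Restarting any run that exceeds four times either expected bound makes both bounds hold with high probability, at the price of a factor $O(\log n)$. With almost linear time \MF~\cite{CKL22,BCK23}, the total time is $m^{2+o(1)}$. In~\cite[Theorem~1.1]{Tra25}, the second structure either takes $\tO(\MF(u,v))$ time per query, or takes $\tO(1)$ time and is Monte Carlo. Item~2 covers both versions. The only outside result used in our proof is Menger's theorem.

\subsection{Technical Overview}

\paragraph{The approach of~\cite{AKT20,Tra25}.}
Abboud, Krauthgamer and Trabelsi~\cite{AKT20} treat edge-capacities by choosing a random pivot $p$, computing minimum cuts from $p$ to the other nodes, grouping the nodes by these cuts, and recursing on the groups. Two nodes $u,v$ that land in different groups inherit one of the cuts. As explained in~\cite{Tra25}, vertex cuts add two difficulties. The inherited separator may contain $u$ or $v$. Also, $p$ may lie in the optimal $uv$-separator, and then the inherited cut may be too large with no visible sign of it.

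The solution in~\cite{Tra25} gives \emph{each} pair a good chance of avoiding these events. It balances the recursion through small and big nodes, a tournament lemma, and rejection of pivots. It works in stages by flow value, stops the recursion at a size that depends on the stage, and limits how often a pivot is reused. It then makes two kinds of extra calls, and answers value queries by a majority vote.

\paragraph{Counting the failures.}
We promise nothing to an individual pair, and bound only the total number of failures. A separator for $u,v$ needs at most $\min\{d(u),d(v)\}$ nodes, where $d$ denotes degree. So a random pivot from a set $U$ hits it with probability at most $\min\{d(u),d(v)\}/|U|$. This bound is useless when $U$ is small, but then $U$ has few pairs: its sum over the pairs of $U$ is always at most the total degree of $U$. Hence each level of the recursion fails on $O(m)$ pairs in expectation (Lemma~\ref{lem:count}).

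The count holds for any forbidden sets of the same sizes, and we use it twice. Forbidding the pivots that a pair has already seen shows that all but $\tO(m)$ pairs collect more distinct pivots than their separator can hold. That certifies their answers, and the other pairs get a call of their own. Forbidding the optimal separators shows that one tree is correct up to $O(m\log n)$ exceptions, which we store. Finally, a tie-breaking rule keeps the recursion shallow without rejecting any pivot. None of the mechanisms listed above is needed.

\paragraph{Ideas taken from earlier work.}
The pivot recursion, the scan of cuts by increasing value, and the use of the disjointness of the two sides of a cut to get balance come from~\cite{AKT20}. From~\cite{Tra25} we take the adaptation to vertex cuts and the charging of separators to degrees. We also follow it in repeating the recursion on high-degree nodes to obtain distinct pivots, in making direct calls for pairs that fail often, and in the $m^{3/2}$ count of separator sizes. Trying more sources than a separator can contain is a classical device~\cite{ET75}. Bounding the expected number of pairs that random pivots get wrong is familiar from correlation clustering~\cite{ACN08} and ultrametric fitting~\cite{CFLM22}. Our contribution is the tie-breaking rule, Lemma~\ref{lem:count}, and its two applications.

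\subsection{Preliminaries}

\paragraph{General notations.}
The graph $G=(V,E)$ is simple and connected, with $n\ge2$, so $n\le m+1$. A \emph{pair} is an unordered pair of distinct nodes. We write $\delta(u,v)=\min\{d(u),d(v)\}$ and $L=\lceil 2\log_2 n\rceil$. The value $\MF(u,v)$ is the largest number of internally node-disjoint $uv$-paths, where an edge $uv$ counts as a path. Thus $\MF(u,v)\le\delta(u,v)$. We set $\MF(p,p)=\infty$.

\paragraph{Cuts.}
A \emph{cut} is a partition $K=(A,C,B)$ of $V$ into two \emph{sides} $A,B$ and a \emph{middle} $C$. Its value is $\val(K)=|C|+|E(A,B)|$, where $E(A,B)$ is the set of edges between the sides. It \emph{separates} $u$ and $v$ if they lie on opposite sides. In that case $\val(K)\ge\MF(u,v)$, and if equality holds then $K$ is a \emph{minimum $uv$-cut}.

By Menger's theorem, every pair $u,v$ has a minimum cut with no edge between its sides, except for $uv$ itself when $uv\in E$. A call to $\MF(u,v)$ returns such a cut,
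\[
K_{u,v}=(S_{u,v},\,C_{u,v},\,S_{v,u}),\qquad u\in S_{u,v},\quad v\in S_{v,u}.
\]
Which one it returns does not matter, provided that the choice depends only on the unordered pair. To ensure this, we always pass the two nodes in a fixed order and remember the answer. If the routine is randomized, we regard its coins for each pair as fixed in advance.

\begin{lemma}\label{lem:outside}
If $p\notin C_{u,v}$, then $\min\{\MF(p,u),\MF(p,v)\}\le\MF(u,v)$.
\end{lemma}
\begin{proof}
The node $p$ lies on a side of $K_{u,v}$, so $K_{u,v}$ separates $p$ from $u$ or from $v$.
\end{proof}

\section{All-Pairs Max-Flow for Unit Node-Capacities}

This section proves Theorem~\ref{thm:main}. We analyze one tree, use many trees to find a minimum cut for every pair, and then compress the result.

\subsection{One Pivot Tree}

To \emph{split} a nonempty set $U\subseteq V$, do the following.
\begin{enumerate}
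\item Draw a uniformly random pivot $p\in U$, and call $\MF(p,x)$ for each $x\in U\setminus\{p\}$.
\item Sort $U\setminus\{p\}$ as $x_1,x_2,\dots$ by nondecreasing $\MF(p,x)$. Break ties in favor of smaller $|S_{x,p}\cap U|$.
\item For $v\in U\setminus\{p\}$, let $\rank(v)$ be the least $i$ with $v\in S_{x_i,p}$, and let $K(v)=K_{x_i,p}$ for this $i$. Set $\rank(p)=\infty$. Partition $U$ into \emph{groups} of equal rank.
\end{enumerate}
The ranks are well defined because $v\in S_{v,p}$. For each $u,v\in U$ with $\rank(u)<\rank(v)$, the split \emph{proposes} the pivot $p$ and the cut $K(u)$ to the pair $u,v$.

A \emph{pivot tree} on $T\subseteq V$ starts with the single part $T$ and runs $L$ rounds. Each round splits every current part, using fresh randomness, and the groups become the new parts. Each pair in $T$ receives at most one proposal. A split of $U$, including the listing of its proposals, takes $O(n|U|)$ time outside the calls. So the tree costs at most $L|T|$ calls and $O(nL|T|)$ further time.

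\begin{lemma}\label{lem:split}
A split of $U$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $v\ne p$ we have $\val(K(v))=\MF(p,v)$, and the group of $v$ has at most $|S_{v,p}\cap U|$ nodes.
\item If $\rank(u)<\rank(v)$, then $\val(K(u))=\min\{\MF(p,u),\MF(p,v)\}$. Moreover, $K(u)$ separates $u$ and $v$ unless $v$ is in its middle.
\item The expected number of pairs that lie within a group is at most $\frac12\binom{|U|}{2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $i=\rank(v)$. Then $x_i$ comes no later than $v$ in the order, so $\MF(p,x_i)\le\MF(p,v)$. The reverse inequality holds because $K_{x_i,p}$ separates $v$ from $p$. The two values are therefore tied, and the tie-breaking rule gives $|S_{x_i,p}\cap U|\le|S_{v,p}\cap U|$. The group of $v$ is contained in $S_{x_i,p}\cap U$.

(b) By (a) and the sorting, $\val(K(u))=\MF(p,u)\le\MF(p,v)$. For $i=\rank(u)$, the side $S_{x_i,p}$ contains $u$ and does not contain $v$.

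(c) By (a), at most $\frac12\sum_{v\ne p}(|S_{v,p}\cap U|-1)$ pairs lie within groups. Average over $p$, and use that $S_{v,p}$ and $S_{p,v}$ are disjoint. The expectation is at most
\[
\frac1{2|U|}\sum_{\{p,v\}\subseteq U}\bigl(|S_{v,p}\cap U|+|S_{p,v}\cap U|-2\bigr)\le\frac12\binom{|U|}{2}.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:count}
Fix $T\subseteq V$, and for each pair $u,v$ in $T$ fix a set $X_{u,v}\subseteq V$ of at most $\delta(u,v)$ nodes. Say that a pivot tree on $T$ \emph{serves} the pair if it proposes to it a pivot outside $X_{u,v}$ and a cut that separates $u$ and $v$. The expected number of pairs in $T$ that are not served is at most $4mL$.
\end{lemma}
\begin{proof}
There are three ways for a pair not to be served.

\emph{It receives no proposal.} Then it lies within one part after the last round. By Lemma~\ref{lem:split}(c), the expected number of such pairs is at most $\binom n2 2^{-L}<1$.

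\emph{The proposed pivot is in $X_{u,v}$.} Condition on the parts at the start of a round. The expected number of pairs to which this happens in the split of a part $U$ is at most
\[
\sum_{\{u,v\}\subseteq U}\frac{\delta(u,v)}{|U|}\le\sum_{\{u,v\}\subseteq U}\frac{d(u)+d(v)}{2|U|}\le\frac12\sum_{u\in U}d(u).
\]
The parts are disjoint, so this totals at most $m$ per round.

\emph{The proposed cut does not separate the pair.} Name the nodes so that $\rank(u)<\rank(v)$. By Lemma~\ref{lem:split}(b), $v$ is in the middle of $K(u)$. By Lemma~\ref{lem:split}(a), this middle has at most $\MF(p,u)\le d(u)$ nodes. Summing over $u$ gives at most $2m$ pairs per round.

Altogether, the expectation is at most $1+3mL\le4mL$.
\end{proof}

\subsection{A Minimum Cut for Every Pair: A Las Vegas Algorithm}\label{sec:alg}

Each pair $u,v$ keeps a set $P_{u,v}$ of pivots, initially empty. The pair is \emph{open} as long as $|P_{u,v}|\le\delta(u,v)$.
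\begin{enumerate}
\item For $j=1,\dots,2n$, build a new pivot tree on $T_j=\{v: d(v)\ge j/2\}$, unless this set is empty. Whenever an open pair $u,v$ is proposed a pivot $p\notin P_{u,v}$ and a cut that separates $u$ and $v$, add $p$ to $P_{u,v}$ and record the cut for this pair.
\item For each pair that is still open, call \MF and output the returned cut. For each other pair, output a recorded cut of least value.
\end{enumerate}

\begin{lemma}\label{lem:all}
The algorithm always outputs a minimum cut for every pair. In expectation it uses $O(m\log^2n)$ calls and $O(mn\log^2n)$ further time.
\end{lemma}
\begin{proof}
\emph{Correctness.} Only the pairs that are no longer open need an argument. For these, $|P_{u,v}|>\delta(u,v)\ge|C_{u,v}|$, so some $p\in P_{u,v}$ lies outside $C_{u,v}$. By Lemmas~\ref{lem:split}(b) and~\ref{lem:outside}, the cut recorded with $p$ has value at most $\MF(u,v)$. Every recorded cut separates $u$ and $v$, so one of least value is a minimum $uv$-cut.

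\emph{Running time.} A node $v$ belongs to $2d(v)$ of the sets $T_j$, so $\sum_j|T_j|=4m$. Step~1 therefore makes at most $4mL$ calls. With each $P_{u,v}$ kept in a balanced search tree, a proposal is handled in $O(\log n)$ time, and the step takes $O(mnL)$ further time.

It remains to count the pairs that are open in Step~2, each of which costs one call and $O(n)$ further time. Let $N_j$ be the number of pairs in $T_j$ that are open at the start of iteration $j$ and gain no pivot in it. Condition on the earlier iterations, and apply Lemma~\ref{lem:count} with $X_{u,v}=P_{u,v}$ for open pairs and $X_{u,v}=\emptyset$ for the rest. An open pair that is served gains a pivot, so $\mathbb E[N_j]\le4mL$.

Now take a pair that stays open to the end, and put $\delta=\delta(u,v)$. It lies in $T_j$ for $j=1,\dots,2\delta$ and gains at most $\delta$ pivots. Hence it is counted in $N_j$ for at least $\delta$ indices $j$, each satisfying $2/j\ge1/\delta$. So it contributes at least $1$ to $\sum_j\frac2jN_j$. The expected number of pairs open in Step~2 is thus at most
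\[
\sum_{j=1}^{2n}\frac2j\cdot4mL=O(m\log^2n).\qedhere
\]
\end{proof}

\subsection{The Data Structures: One Tree and Its Exceptions}

\paragraph{Preprocessing.}
Run the algorithm of Section~\ref{sec:alg}, and then build one more pivot tree on $V$. Call a pair $u,v$ an \emph{exception} if this tree does not propose a minimum $uv$-cut to it. Since all the values $\MF(u,v)$ are now known, we can list the exceptions in $O(n^2)$ time.

Apply Lemma~\ref{lem:count} with $X_{u,v}=C_{u,v}$. By Lemmas~\ref{lem:split}(b) and~\ref{lem:outside}, a served pair is proposed a minimum cut. The expected number of exceptions is therefore at most $4mL$. Rebuild the tree until there are at most $8mL$ of them. By Markov's inequality this takes at most two attempts in expectation, each with at most $nL$ calls and $O(n^2L)$ further time. Together with Lemma~\ref{lem:all}, this gives the construction bounds of Theorem~\ref{thm:main}.

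We keep only the following:
\begin{itemize}
\item for each node $v$ and each round of the tree, $\rank(v)$ and, unless $v$ is the pivot, a pointer to $K(v)$;
\item a sorted array of the exceptions, each with a pointer to its minimum cut from Lemma~\ref{lem:all}.
\end{itemize}
Every cut pointed to is $K_{x,y}$ for some pair $x,y$, and we keep one record for it. There are $M\le nL+8mL=O(m\log n)$ records. In the second data structure, a record holds just the value of the cut. In the first, it holds $x$, $y$ and $C_{x,y}$, and if $xy\in E$ it also holds $C_{x,y}\cup\{x\}$ and $C_{x,y}\cup\{y\}$. These sets form $\mathcal C$.

\paragraph{Queries.}
Given $u,v$, binary search the exceptions, and follow the pointer if the pair is there. Otherwise, find the first round in which $u$ and $v$ have different ranks, and follow the pointer of the node with the smaller rank. Up to that round the two nodes share a part, so this is the cut proposed to them. In both cases we reach the record of a minimum $uv$-cut $K_{x,y}$ in $O(\log n)$ time.

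The second structure returns the value in this record. The first returns a pointer to a separator of that size, chosen as follows.
\begin{itemize}
\item If $xy\notin E$, no edge joins the sides of $K_{x,y}$, and we return $C_{x,y}$.
\item If $xy\in E$ and $\{x,y\}\ne\{u,v\}$, we return $C_{x,y}\cup\{z\}$ for some $z\in\{x,y\}\setminus\{u,v\}$. Deleting $z$ removes the only edge between the sides.
\item Otherwise $u$ and $v$ are adjacent, and no set of nodes separates them. As is customary, the separator then consists of the edge $uv$ together with $C_{u,v}$.
\end{itemize}

\paragraph{Space usage.}
The ranks, pointers and values take $O(m\log n)$ words, which is all that the second structure needs. In the first, the record of $K_{x,y}$ takes $O(\delta(x,y))$ words. Over the records with $\delta(x,y)\le\sqrt m$, the sum of $\delta(x,y)$ is at most $M\sqrt m$. In every other record, both $x$ and $y$ lie in $H=\{v:d(v)>\sqrt m\}$, and $|H|\le2\sqrt m$. These records belong to distinct pairs, so their sum is at most $|H|\sum_{x\in H}d(x)\le4m^{3/2}$. The total is $O(m^{3/2}\log n)$, and Theorem~\ref{thm:main} follows.\hfill$\square$

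\paragraph{Other bounds on the flow values.}
We used the degrees only as integers in $\{1,\dots,n\}$ that sum to $O(m)$ and satisfy $\MF(u,v)\le\min\{d(u),d(v)\}$. Given any $\alpha:V\to\{1,\dots,n\}$ with $\MF(u,v)\le\min\{\alpha(u),\alpha(v)\}$, the same proof works with $\alpha$ in place of $d$ and $\sum_v\alpha(v)$ in place of $2m$. This recovers the parameterized version of the theorem in~\cite[Theorem~3.1]{Tra25}.

\section{Open Problems}
\begin{enumerate}
\item Can Theorem~\ref{thm:main} be achieved deterministically? Our only random choices are the pivots.
\item Can the number of calls be reduced to $O(m)$ while the time outside them stays $\tO(mn)$?
\end{enumerate}

\end{document}
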